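\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Ch}{\operatorname{Ch}}
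\newcommand{\gr}{\operatorname{gr}}

\title[Constructibility via an Artin--Rees lemma]{Constructibility of log de Rham complexes via an Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of an Artin--Rees lemma for the $\shD[\bs]$-modules $M[\bs]\bff^\bs$, which are usually not finitely generated. From it we derive (1) a short proof of Wu's theorem that lattices of holonomic $\shD$-modules have constructible log de Rham complexes, and (2) the perversity and comparison theorems for large twists of such lattices. Relative characteristic varieties and Sabbah's generalized $b$-functions are not needed.
\end{abstract}
\maketitle

\section{Introduction}
A lattice of a $\shD$-module along a normal crossing divisor is a coherent module over the logarithmic differential operators which agrees with the given module away from the divisor. Ordinary vector fields need not preserve it, so Kashiwara's constructibility theorem does not apply directly to its de Rham complex.

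In this paper, we show that the ascending chain condition is enough to reduce the logarithmic statement to Kashiwara's theorem.

\subsection{Log de Rham complexes of lattices}
Let $X$ be a complex manifold of dimension $n$, let $D$ be a reduced normal crossing divisor, and write $j\colon U=X\setminus D\hookrightarrow X$. Let $\shD_{X,D}\subseteq\shD_X$ be the subring generated by $\sO_X$ and the vector fields tangent to $D$. A \emph{lattice} of a $\shD_X$-module $\cM$ is a coherent $\shD_{X,D}$-submodule $\bar\cM\subseteq\cM(*D)$ with $\bar\cM|_U=\cM|_U$. Its log de Rham complex, placed in degrees $-n,\dots,0$, is
\[
\DR_{X,D}(\bar\cM)=[\bar\cM\to\Omega^1_X(\log D)\otimes_\sO\bar\cM\to\cdots\to\Omega^n_X(\log D)\otimes_\sO\bar\cM].
\]
Our main purpose is to give a simple proof of the following theorem \cite[Theorem 1.1 and Remark 5.2]{Wu}, in which no regularity is assumed.

\begin{theorem}[Wu]\label{thm:main}
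Let $\bar\cM$ be a lattice of a holonomic $\shD_X$-module $\cM$. Then $\DR_{X,D}(\bar\cM)$ is constructible. More precisely, its cohomology sheaves are locally constant of finite rank on the strata $S$ of any complex analytic Whitney stratification with $\Ch(\cM(*D))\subseteq\bigcup_S T^*_SX$.
\end{theorem}

The same method proves the companion result \cite[Theorem 1.2]{Wu}, whose part (1) goes back to Wu and Zhou \cite[Theorem 1.1]{WZ}.

\begin{theorem}[Wu, Wu--Zhou]\label{thm:twist}
Keep the hypotheses of Theorem \ref{thm:main}. Let $V\subseteq X$ be a relatively compact open subset, or let $V=X$ if all the data are algebraic. Then $\DR_{X,D}(\bar\cM(kD))$ is perverse on $V$ for all $|k|\gg0$. If $\cM$ is regular, then for all $k\gg0$ the natural morphisms
\begin{enumerate}
\item $\DR_{X,D}(\bar\cM(kD))\to Rj_*\DR(\cM|_U)$,
\item $j_!\DR(\cM|_U)\to\DR_{X,D}(\bar\cM(-kD))$
\end{enumerate}
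are quasi-isomorphisms on $V$.
\end{theorem}

For positive twists, the proof gives an explicit sufficient condition.

\begin{prop}\label{prop:generate}
Keep the hypotheses of Theorem \ref{thm:main}. If $\bar\cM(D)$ generates $\cM(*D)$ over $\shD_X$, then the inclusion $\DR_{X,D}(\bar\cM)\hookrightarrow\DR(\cM(*D))$ is a quasi-isomorphism.
\end{prop}

\subsection{The idea of the proof}
Let $\bff=(f_1,\dots,f_r)$ be local equations of the branches of $D$, let $M$ be a stalk of $\cM(*D)$, and put $E=M[\bs]\bff^\bs$ and $I=(s_1,\dots,s_r)$. A direct computation identifies the log de Rham complex with the ordinary de Rham complex of a Koszul complex $\Kos(N;\bs)$, where $N\subseteq E$ is finitely generated. The difficulty is to show that this Koszul complex has holonomic cohomology.

The modules $E/I^cE$ are holonomic, being iterated extensions of $M$. It is therefore enough to prove that every finitely generated submodule $P\subseteq E$ satisfies
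\[
P\cap I^cE\subseteq IP\qquad\text{for some }c.
\]
The usual Artin--Rees lemma does not apply, since $E$ is in general not finitely generated. However, $E$ is built from one finitely generated submodule by adding copies of a single noetherian module, with $\bs$ shifted by one at each step. An endomorphism of a noetherian module has only finitely many eigenvalues, so $s_r$ is injective on all but finitely many of these copies. This settles one parameter, and induction on $r$ settles the rest.

\subsection{Relations to earlier work}
The reduction to the fiber at $\bs=0$ is due to Wu and Zhou \cite[\S1.2]{WZ} and Wu \cite[\S5]{Wu}, who use graph embeddings. Lemma \ref{lm:koszul} is a coordinate version of it which needs no direct images. It is also close to the use of $\shD_X\otimes^{\mathbf L}_{\shD_{X,D}}(-)$ by Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN}. The module $E$ and its shift operator are classical \cite{Kas76,Mal}.

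The simplification lies in the holonomicity of the fiber. Wu deduces it from the relative holonomicity of $\shD_X[\bs](\bff^\bs\cdot\cM_0)$, for $\cM_0$ a coherent $\sO_X$-submodule generating $\cM(*D)$ \cite[Theorem 5.1]{Wu}. That theorem is proved in \cite{WuA} from translation invariance in $\bs$, Sabbah's $b$-functions \cite{Sab}, and a theorem of Maisonobe \cite{Mai}. Maisonobe's proof in turn uses the homological dimension theory of $\shD_X[\bs]$ and Gabber's involutivity theorem. Davis and Yang \cite[Proposition 4.3]{DY} recently proved relative holonomicity for the multivariate $V$-filtration by another route, through resolution of turning points. These theorems give more information than constructibility requires. We replace them by the self-contained argument of \S\ref{sec:AR}, in which no good filtration or dimension estimate occurs.

The closest precedent known to us is the treatment of a single algebraic function by Beilinson and Gaitsgory \cite[\S3]{BG}. They prove that the fiber of a submodule of $E$ is holonomic by comparing it with the fiber of $E$. For this they use that $E$ becomes finitely generated after localization at $s=0$, which follows from the $b$-function lemma. Proposition \ref{prop:AR} is an elementary substitute for that finiteness, in any number of variables. The logarithmic Artin--Rees theorem of \cite{WuN} is a different statement, about monomial ideals in the equations of the boundary.

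\subsection{Outline}
We prove the Artin--Rees lemma in \S\ref{sec:AR} and Theorem \ref{thm:main} in \S\ref{sec:log}. The remaining \S\ref{sec:twist} is needed only for Theorem \ref{thm:twist} and Proposition \ref{prop:generate}.

\subsection{Conventions and classical results}
Modules are left modules, and de Rham complexes are analytic. For commuting endomorphisms $u_1,\dots,u_q$ of $G$, the Koszul complex $\Kos(G;u_1,\dots,u_q)$ lies in degrees $-q,\dots,0$. Its cohomology is killed by the $u_i$. An invertible $\C$-linear substitution of the $u_i$ does not change it up to isomorphism.

For Theorem \ref{thm:main} we use three classical facts, which the proof in \cite{Wu} uses as well.
\begin{itemize}
\item[(A)] The sheaves of rings $\shD_X$, $\shD_X[\bs]$ and $\shD_{X,D}$ are coherent and have noetherian stalks \cite[Appendix III]{Bj}. In particular, germs at $p$ of coherent $\shD_X$-modules form a category equivalent to that of finitely generated $\shD_{X,p}$-modules. In a short exact sequence of coherent $\shD_X$-modules, the characteristic variety of the middle term is the union of the other two.
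\item[(B)] If $\cM$ is holonomic, then so is $\cM(*D)$ \cite{Kas78}. (The classical proof involves the one-variable $b$-function; we need only the statement.)
\item[(C)] For a holonomic module $\cH$ there is a complex analytic Whitney stratification with $\Ch(\cH)\subseteq\bigcup_ST^*_SX$. For any such stratification, the cohomology sheaves of $\DR(\cH)$ are locally constant of finite rank on the strata \cite{Kas75}, \cite[\S4.6]{HTT}. This is the case $D=\emptyset$ of Theorem \ref{thm:main}.
\end{itemize}
For Theorem \ref{thm:twist} we use two more.
\begin{itemize}
\item[(D)] If $\cH$ is holonomic, then $\DR(\cH)$ is perverse and its Verdier dual is $\DR(\D\cH)$. Here $\D$ is the duality of holonomic modules; it is exact, involutive and preserves characteristic varieties \cite[Chapter 4]{HTT}.
\item[(E)] If $\cH$ is regular holonomic, then so are $\D\cH$ and $\cH(*D)$, and the morphism $\DR(\cH(*D))\to Rj_*\DR(\cH|_U)$ is a quasi-isomorphism \cite{KK}, \cite[Chapter V]{Bj}.
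\end{itemize}

\section{An Artin--Rees lemma}\label{sec:AR}

\subsection{The shift operator}\label{subsec:shift}
Fix $p\in X$ and write $R=\shD_{X,p}$. Let $f_1,\dots,f_r\in\sO_{X,p}$ and $f=f_1\cdots f_r$. Let $M$ be a finitely generated $R$-module on which every $f_i$ acts bijectively. With $\bs=(s_1,\dots,s_r)$, we consider the $R[\bs]$-module
\[
E=M[\bs]\bff^\bs.
\]
As an $\sO_{X,p}[\bs]$-module it is $M[\bs]$, and a vector field $v$ acts by
\begin{equation}\label{eq:action}
v(m\bff^\bs)=\Big(vm+\sum_{i=1}^r s_i\,v(f_i)f_i^{-1}m\Big)\bff^\bs\qquad(m\in M).
\end{equation}
The formula
\[
t\big(u(s_1,\dots,s_r)\bff^\bs\big)=f\,u(s_1+1,\dots,s_r+1)\bff^\bs\qquad(u\in M[\bs])
\]
defines an $R$-linear bijection $t\colon E\to E$ with $ts_i=(s_i+1)t$. Thus $t$ and $t^{-1}$ take finitely generated $R[\bs]$-submodules to finitely generated $R[\bs]$-submodules.

\begin{lemma}\label{lm:exhaust}
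There is a finitely generated $R[\bs]$-submodule $N\subseteq E$ such that $tN\subseteq N$ and $E=\bigcup_{k\ge0}t^{-k}N$.
\end{lemma}
\begin{proof}
Let $m_1,\dots,m_q$ generate $M$ over $R$, and put $N=\sum_l R[\bs](m_l\bff^\bs)$. Since $t(m_l\bff^\bs)=fm_l\bff^\bs$, we have $tN\subseteq N$. The set of $m\in M$ with $m\bff^\bs\in\bigcup_kt^{-k}N$ is an $\sO_{X,p}$-submodule containing the $m_l$. Applying $t^{-1}$ shows that it is stable under $f^{-1}$, and hence under each $f_i^{-1}$. By \eqref{eq:action} it is then stable under vector fields, so it is all of $M$.
\end{proof}

\subsection{One parameter at a time}
We use the following observation.
\begin{itemize}
\item[$(*)$] An endomorphism of a noetherian module over a $\C$-algebra has only finitely many eigenvalues in $\C$.
\end{itemize}
Indeed, the eigenspaces are submodules and their sum is direct.

\begin{lemma}\label{lm:one}
Suppose that $r\ge1$ and that $P\subseteq E$ is a finitely generated $R[\bs]$-submodule. Then $P\cap s_r^aE\subseteq s_rP$ for some $a\ge1$.
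\end{lemma}
\begin{proof}
Take $N$ as in Lemma \ref{lm:exhaust}. The bijection
\[
t^k\colon t^{-k}N/t^{-k+1}N\longrightarrow N/tN
\]
transforms $s_r$ into $s_r+k$. By $(*)$ applied to $N/tN$, the operator $s_r$ is injective on $t^{-k}N/t^{-k+1}N$ for all large $k$. Hence it is injective on $E/t^{-k}N$ for all large $k$.

Choose such a $k$ with $P\subseteq t^{-k}N$. The $s_r$-power torsion of $E/P$ then lies in the noetherian module $t^{-k}N/P$, so it is killed by $s_r^{a-1}$ for some $a\ge1$. If $e\in E$ and $s_r^ae\in P$, it follows that $s_r^{a-1}e\in P$, and so $s_r^ae\in s_rP$.
\end{proof}

Let $I\subseteq\C[\bs]$ be the ideal $(s_1,\dots,s_r)$.

\begin{prop}[Artin--Rees lemma]\label{prop:AR}
If $P\subseteq E$ is a finitely generated $R[\bs]$-submodule, then $P\cap I^cE\subseteq IP$ for some $c\ge1$.
\end{prop}
\begin{proof}
We use induction on $r$, for all $M$ at once. If $r=0$, then $I=0$ and there is nothing to prove. Otherwise take $a$ as in Lemma \ref{lm:one}, and let $\bs'$, $\bff'$ and $I'$ be formed with the first $r-1$ indices. By \eqref{eq:action},
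\[
E':=E/s_r^aE=M'[\bs']\,{\bff'}^{\bs'},\qquad\text{where }M'=M[s_r]f_r^{s_r}\big/s_r^aM[s_r]f_r^{s_r}.
\]
The $R$-module $M'$ is an iterated extension of $a$ copies of $M$. So it is finitely generated, and the $f_i$ act bijectively on it. The image $P'$ of $P$ in $E'$ is finitely generated over $R[\bs']$, because $s_r^a$ kills it. By induction, $P'\cap (I')^bE'\subseteq I'P'$ for some $b$.

Now let $e\in P\cap I^{a+b}E$. Its image in $E'$ lies in $P'\cap(I')^bE'$, hence in $I'P'$. Therefore
\[
e\in I'P+(P\cap s_r^aE)\subseteq I'P+s_rP=IP.\qedhere
\]
\end{proof}

\begin{coro}\label{cor:fiber}
If $P\subseteq E^{\oplus q}$ is a finitely generated $R[\bs]$-submodule, then the $R$-module $P/IP$ is a subquotient of an iterated extension of finitely many copies of $M$.
\end{coro}
\begin{proof}
Replacing $M$ by $M^{\oplus q}$, we may assume $q=1$. By Proposition \ref{prop:AR}, $P/IP$ is a quotient of $P/(P\cap I^cE)\subseteq E/I^cE$. By \eqref{eq:action}, each $I^lE/I^{l+1}E$ is a finite direct sum of copies of $M$.
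\end{proof}

\section{Log de Rham complexes}\label{sec:log}
By (B), we may replace $\cM$ by $\cM(*D)$. From now on, $\cM=\cM(*D)$ is holonomic.

\subsection{From log to ordinary de Rham complexes}\label{subsec:koszul}
Let $W\subseteq X$ be a chart with coordinates $x_1,\dots,x_n$ in which $D$ is defined by $f=x_1\cdots x_r$. Write $\partial_i=\partial_{x_i}$, and $\theta_i=x_i\partial_i$ for $i\le r$. For a $\shD_{W,D}$-module $\cL$, the basis $dx_1/x_1,\dots,dx_r/x_r,dx_{r+1},\dots,dx_n$ gives
\[
\DR_{W,D}(\cL)\simeq\Kos(\cL;\theta_1,\dots,\theta_r,\partial_{r+1},\dots,\partial_n).
\]
Put $\bff=(x_1,\dots,x_r)$ and $\cE=\cM|_W[\bs]\bff^\bs$. Every stalk of $\cE$ is a module of the kind studied in \S\ref{sec:AR}.

Conjugation by $\bff^\bs$ is a ring homomorphism $\sigma\colon\shD_{W,D}\to\shD_W[\bs]$ which fixes $\sO_W$ and $\partial_{r+1},\dots,\partial_n$ and sends $\theta_i$ to $\theta_i-s_i$. By \eqref{eq:action}, we have $\sigma(Q)(m\bff^\bs)=(Qm)\bff^\bs$. For a $\shD_{W,D}$-submodule $\cL\subseteq\cM|_W$, we extend scalars along $\sigma$ and set
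\[
\cN(\cL)=\shD_W[\bs]\otimes_\sigma\cL,\qquad \cK(\cL)=\Kos(\cN(\cL);s_1,\dots,s_r).
\]
Since $s_i=\partial_ix_i-\sigma(\theta_i+1)$, the following relation holds in $\cN(\cL)$:
\begin{equation}\label{eq:s}
s_i\otimes m=\partial_i\otimes x_im-1\otimes(\theta_i+1)m.
\end{equation}

\begin{lemma}\label{lm:free}
Consider the maps
\[
\C[\partial_1,\dots,\partial_r]\otimes_\C\cL\xrightarrow{\ \alpha\ }\cN(\cL)\xrightarrow{\ \beta\ }\cE,
\]
where $\alpha(Q\otimes m)=Q\otimes m$ and $\beta(Q\otimes m)=Q(m\bff^\bs)$. Then $\alpha$ is bijective and $\beta$ is injective.
\end{lemma}
\begin{proof}
Every germ in $\shD_W$ is a sum of terms $\partial^aQ$, where $a\in\N^r$ and $Q$ involves only functions and $\partial_{r+1},\dots,\partial_n$. As $\sigma(Q)=Q$, the image of $\alpha$ is the $\shD_W$-submodule generated by $1\otimes\cL$. By \eqref{eq:s} it is stable under the $s_i$, so $\alpha$ is surjective. On the other hand,
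\[
\partial^a(m\bff^\bs)=(\bs^ax^{-a}m+\text{terms of degree}<|a|\text{ in }\bs)\,\bff^\bs.
\]
Since the $x_i$ with $i\le r$ act bijectively on $\cM$, the terms of highest degree in $\bs$ show that $\beta\alpha$ is injective. Both claims follow.
\end{proof}

We thus identify $\cN(\cL)$ with $\shD_W[\bs](\cL\bff^\bs)\subseteq\cE$.

\begin{lemma}\label{lm:koszul}
There is a quasi-isomorphism $\DR(\cK(\cL))\to\DR_{W,D}(\cL(-D))$, compatible with inclusions of submodules $\cL$.
\end{lemma}
\begin{proof}
Write $\cN=\cN(\cL)$. The total complex $\DR(\cK(\cL))$ is the Koszul complex of $\partial_1,\dots,\partial_n,s_1,\dots,s_r$ on $\cN$. By Lemma \ref{lm:free}, $\Kos(\cN;\partial_1,\dots,\partial_r)$ is a resolution of $\cN/\sum_{i\le r}\partial_i\cN=\cL$. On this quotient $\partial_{r+1},\dots,\partial_n$ act as usual, and $s_i$ acts as $-(\theta_i+1)$ by \eqref{eq:s}. After changing signs we get a quasi-isomorphism
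\[
\DR(\cK(\cL))\to\Kos(\cL;\theta_1+1,\dots,\theta_r+1,\partial_{r+1},\dots,\partial_n).
\]
Since $f(\theta_i+1)=\theta_if$, multiplication by $f$ identifies the target with $\DR_{W,D}(f\cL)$.
\end{proof}

\subsection{Constructibility}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertion about a given stratification is local, so we work on $W$. Put $\cL=\bar\cM(D)|_W$ and $\cK=\cK(\cL)$. By Lemma \ref{lm:koszul},
\[
\DR_{X,D}(\bar\cM)|_W\simeq\DR(\cK).
\]
A local finite presentation of $\cL$ gives one of $\cN(\cL)$ by extension of scalars. So the sheaves $H^i(\cK)$ are coherent over $\shD_W[\bs]$. They are killed by $I$, and hence are coherent over $\shD_W$.

Let $p\in W$, and let $P$ be the module of cycles of degree $i$ in $\cK_p$. By Lemma \ref{lm:free} and noetherianity, $P$ is a finitely generated submodule of some $\cE_p^{\oplus q}$. Moreover $H^i(\cK)_p$ is a quotient of $P/IP$. By Corollary \ref{cor:fiber} and (A), near $p$ the sheaf $H^i(\cK)$ is a subquotient of an iterated extension of finitely many copies of $\cM$. Thus $H^i(\cK)$ is holonomic, with
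\begin{equation}\label{eq:ch}
\Ch(H^i(\cK))\subseteq\Ch(\cM).
\end{equation}
By (C), the cohomology sheaves of $\DR(H^i(\cK))$ are locally constant of finite rank on the strata. This property passes to cones, so the truncation triangles of the bounded complex $\cK$ give it for $\DR(\cK)$.
\end{proof}

\begin{remark}
The proof shows that every composition factor of $H^i(\cK)_p$ is a composition factor of $\cM(*D)_p$, whichever lattice is chosen.
\end{remark}

\section{Large twists of lattices}\label{sec:twist}
We keep the notation of \S\ref{subsec:koszul}. For a point $p\in W$ we write $R=\shD_{X,p}$, $M=\cM_p$ and $E=\cE_p$. Note that $\cN(\cM)=\cE$, and that $\cK(\cM)$ is a resolution of $\cE/I\cE=\cM|_W$.

\subsection{Positive twists}
\begin{lemma}\label{lm:surj}
Let $N\subseteq N'\subseteq E$ be $R[\bs]$-submodules, with $N$ finitely generated and $N'=N+IN'$. Then $\Kos(N;\bs)\to\Kos(N';\bs)$ is a quasi-isomorphism.
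\end{lemma}
\begin{proof}
Let $z\in(N')^{\oplus q}$ represent a cycle $\bar z$ of $\Kos(N'/N;\bs)$, and put $P=N^{\oplus q}+R[\bs]z$. Iterating the hypothesis gives $N'=N+I^cN'$ for every $c$. Hence, by Proposition \ref{prop:AR} for $M^{\oplus q}$, for large $c$ we have
\[
z\in N^{\oplus q}+(P\cap I^cE^{\oplus q})\subseteq N^{\oplus q}+IP.
\]
So $\bar z\in IR[\bs]\bar z$. As $I$ kills Koszul cohomology, $\bar z$ is a boundary. Thus $\Kos(N'/N;\bs)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generate}]
Put $\cL=\bar\cM(D)|_W$. The image of $\cN(\cL)$ in $\cE/I\cE$ is $\shD_W\cL$, so the hypothesis says that $\cE=\cN(\cL)+I\cE$. By Lemma \ref{lm:surj}, $\cK(\cL)\to\cK(\cM)$ is a quasi-isomorphism. Now apply Lemma \ref{lm:koszul}, noting that $\DR_{X,D}(\cM)=\DR(\cM)$ because $\cM=\cM(*D)$.
\end{proof}

\subsection{Negative twists}
We pass from positive to negative twists by a form of generic freeness; compare the Nakayama lemma at the end of \cite{BG}. In this subsection $p\in D$, so that $r\ge1$.

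\begin{lemma}\label{lm:generic}
Let $G$ be a finitely generated $R[\bs]$-module and let $i\in\Z$. If the group $H^i\Kos(G;s_1+k,\dots,s_r+k)$ vanishes for infinitely many $k\in\Z$, then it vanishes for all but finitely many.
\end{lemma}
\begin{proof}
The complex in question is the cone of $s_1+k$ on
\[
C=\Kos(G;s_2-s_1,\dots,s_r-s_1).
\]
The cohomology of $C$ is finitely generated over $R[s_1]$. Filter $H=H^i(C)$ by applying operators of order at most $0,1,2,\dots$ to a finite set of generators, with $s_1$ of order zero. Then $\gr H$ is finitely generated over $\sO_{X,p}[\xi_1,\dots,\xi_n,s_1]$. By $(*)$, after discarding finitely many $k$ we may assume that $s_1+k$ is injective on $H^{i+1}(C)$ and on $\gr H$.

The group in the statement is then $H/(s_1+k)H$. Since $s_1+k$ is injective on $\gr H$, it is surjective on $H$ if and only if it is surjective on $\gr H$. Its cokernel on $\gr H$ is a finitely generated graded $\sO_{X,p}[\xi]$-module. By Nakayama's lemma in the lowest nonzero degree, this cokernel vanishes if and only if $T=(s_1+k)T$, where
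\[
T=\gr H/(\mathfrak m_p,\xi)\gr H
\]
and $\mathfrak m_p\subseteq\sO_{X,p}$ is the maximal ideal. As $T$ is finitely generated over $\C[s_1]$, the last condition holds either for no $k$ or for all but finitely many.
\end{proof}

For $k\in\Z$ put
\[
\cL_k=\bar\cM((k+1)D)|_W,\qquad\cK_k=\cK(\cL_k),\qquad\cH_k=H^0(\cK_k)=\shD_W\otimes_{\shD_{W,D}}\cL_k.
\]
The last equality holds because $\sigma$ reduces to the inclusion modulo $I$. By Lemma \ref{lm:koszul}, $\DR(\cK_k)\simeq\DR_{X,D}(\bar\cM(kD))|_W$.

\begin{prop}\label{prop:stable}
There is an integer $k_0>0$, depending on $p$, such that:
\begin{enumerate}
\item for $k\ge k_0$, the map $\cK_{k,p}\to\cK(\cM)_p$ is a quasi-isomorphism;
\item for $|k|\ge k_0$, the cohomology of $\cK_{k,p}$ lies in degree zero, and $\cK_{k-1,p}\to\cK_{k,p}$ is a quasi-isomorphism;
\item for $k\le-k_0$, we have $\cH_k\simeq\D\big((\D\cM)(*D)\big)$ near $p$.
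\end{enumerate}
\end{prop}
\begin{proof}
Write $A=(\shD_{X,D})_p$, $L_k=\cL_{k,p}$, $H_k=\cH_{k,p}$ and $N=\cN(\cL_0)_p$. Recall that $fA=Af$. Recall also that, by the Nullstellensatz, the stalks of a coherent $\shD_W$-module supported on $D$ are $f$-power torsion.

(1) The module $\cM|_W/\shD_W\cL_0$ is supported on $D$, and $RL_0\subseteq\bigcup_kL_k$. Hence $M=\bigcup_kL_k$. Since $M$ is finitely generated, $RL_k=M$ for all large $k$, and Lemma \ref{lm:surj} applies.

(2) We have $\cN(\cL_k)_p=t^{-k}N$. So $t^k$ identifies $\cK_{k,p}$ and $\cK_{k,p}/\cK_{k-1,p}$ with the Koszul complexes of $s_1+k,\dots,s_r+k$ on $N$ and on $N/tN$. By (1), both assertions hold for all large positive $k$. Lemma \ref{lm:generic} extends them to all but finitely many $k$.

(3) The following argument is in the spirit of Deligne's construction of $j_!$ for coherent sheaves \cite{Del}. The module $\cH_k$ is holonomic by \eqref{eq:ch}, and $\cH_k\to\cM|_W$ is an isomorphism off $D$. Therefore
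\[
\cG:=\D\big((\D\cH_k)(*D)\big)\simeq\D\big((\D\cM)(*D)\big)|_W.
\]
By duality, $\cG$ has locally no nonzero coherent quotient supported on $D$. The dual of the localization map gives $\phi\colon\cG_p\to H_k$, whose kernel and cokernel are $f$-power torsion. It suffices to show that $\phi$ has an $R$-linear section, for its kernel is then a quotient of $\cG_p$ and must vanish.

The $A$-linear map $L_k\to H_k$, $m\mapsto1\otimes m$, is injective, as one sees by composing with $H_k\to M$. We regard it as an inclusion. Since $L_k$ is finitely generated, the image of $\phi$ contains $L_l=f^{k-l}L_k$ for some $l\le k$. Choose a finitely generated $A$-submodule $L'\subseteq\cG_p$ with $\phi(L')=L_l$. The module $L'\cap\ker\phi$ is finitely generated, so it is killed by some $f^c$.

Then $\phi\colon f^cL'\to L_{l-c}$ is bijective. Indeed, if $g\in L'$ and $\phi(f^cg)=0$, then $\phi(g)=0$ because $f$ is injective on $L_l$, and hence $f^cg=0$. The inverse bijection extends to an $R$-linear map $\psi\colon H_{l-c}\to\cG_p$. The composite $\phi\psi$ is the natural map $H_{l-c}\to H_k$, which is bijective by (2). Thus $\phi$ has a section.
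\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Put $\cF_k=\DR_{X,D}(\bar\cM(kD))$. Fix a stratification as in Theorem \ref{thm:main}, with connected strata and with $D$ a union of strata. In the algebraic case we take it algebraic. In either case only finitely many strata $S$ meet $V$. Choose a point $p_S$ on each of them, and choose $k_0$ such that Proposition \ref{prop:stable} holds at every $p_S$ lying in $D$.

By Theorem \ref{thm:main}, the cohomology sheaves of $\cF_k$ are locally constant on the strata for every $k$. By \eqref{eq:ch}, (C) and (D), the same holds for its Verdier dual $\cF_k^\vee$. Perversity on $V$ means that
\[
H^i(\cF_k)|_S=0=H^i(\cF_k^\vee)|_S\qquad\text{for }i>-\dim S
\]
for the strata $S$ meeting $V$, so it can be tested at the points $p_S$. Let $|k|\ge k_0$. Near $p_S\in D$ we have $\cF_k\simeq\DR(\cH_k)$, by Proposition \ref{prop:stable}(2) and coherence. Near $p_S\in U$ we have $\cF_k=\DR(\cM)$. Both are perverse by (D), which proves the first assertion.

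Now let $\cM$ be regular and $k\ge k_0$; by (E), regularity was not lost when we localized $\cM$. The cone of $\cF_k\to\DR(\cM)$ has locally constant cohomology on the strata. It is acyclic at every $p_S$ by Proposition \ref{prop:stable}(1) and Lemma \ref{lm:koszul}, so it is acyclic on $V$. Together with (E), this proves (1).

Finally, near $p_S\in D$, Proposition \ref{prop:stable}(2) and (3), together with (D) and (E), give
\[
\cF_{-k}\simeq\big(Rj_*\DR(\D\cM|_U)\big)^\vee\simeq j_!\DR(\cM|_U).
\]
So $\cF_{-k}$ is acyclic at these points, and hence along $D\cap V$. The adjunction morphism $j_!j^{-1}\cF_{-k}\to\cF_{-k}$ is therefore a quasi-isomorphism on $V$, which is (2).
\end{proof}

\end{document}
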